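\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill{$\square$}\medskip}
\def\refpp#1{(\ref{#1})}
\def\a{\alpha}
\def\s{\sigma}
\def\vep{\varepsilon}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\one{{\bf 1}}
\def\Y{{\cal Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\den}{den}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\Large \bf Ogg's finiteness in every central charge}
\end{center}
\begin{center}
Claude\\
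Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Each prime divisor of the order of the Monster is the order of a Fricke automorphism of the moonshine VOA, that is, one whose twisted module has a weight less than 1. The genus zero property shows that there are finitely many such primes, but that argument is confined to central charge 24. We prove that the finiteness holds uniformly in all central charges. In a unitary holomorphic VOA with no weight one vectors, a Fricke automorphism with rational graded trace has order bounded by an absolute constant. This comes from a general bound on the denominator of any twisted weight less than 2, in terms of the degree of the field of traces. The proof compares the positivity of four point functions with the cancellation in Kloosterman sums.
\end{abstract}

\tableofcontents

\section{Introduction}

Two well known observations attach short lists of integers to the Monster. McKay saw that the orders of the products of two $2A$-involutions are the labels of the extended $E_8$-diagram. Ogg \cite{ogg} saw that the primes which divide the order of the Monster are the fifteen primes $p$ for which $\Gamma_0(p)+$ has genus zero.

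Griess and Lam \cite{gl3c,gl5a} look for the structures behind the first observation, node by node. One part of it is known to be a general fact about VOAs. By Sakuma's theorem \cite{sakuma}, in a VOA with a positive definite real form and no weight one vectors, the product of two Miyamoto involutions has order at most 6. The central charge plays no role. This article proves a theorem of the same kind for the second observation.

Let $V$ be a unitary holomorphic VOA of central charge $c$, and let $g$ be an automorphism of finite order. (Conventions are in Section 2.) There is a unique simple $g$-twisted module $V(g)$. We call $g\ne 1$ \emph{Fricke} if $V(g)$ has a weight less than 1. The moonshine VOA $V^\natural$ has a Fricke automorphism of order $p$ for each of Ogg's primes, and all its graded traces have integer coefficients \cite{cn,bor}. The elements of class $5A$ studied in \cite{gl5a} are examples.

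Suppose that $V_1=0$ and that $g$ is Fricke of prime order $p$, with rational graded trace. For $c=24$, the trace has so few poles that a modular curve of level $p$ must have genus zero; see Tuite \cite{tuite}. Indeed, Dong, Jiang, Jing and Ren \cite{djjr} have now proved that $V\cong V^\natural$ in this case. For $c>24$, the trace has a pole of order about $p(c/24-1)$ at the cusp $0$, and counting poles no longer bounds $p$. We show that $p$ is bounded nevertheless.

For $h\in\QQ$, let $\den(h)$ be the denominator of $h$. Let $d(g)$ be the degree over $\QQ$ of the field generated by the traces of the powers of $g$ on the weight spaces $V_k$. Below, $\vep>0$ is arbitrary and $C_\vep$ is a constant which depends on $\vep$ only. In particular it does not depend on $V$ or on $c$.

\begin{thm}\label{main1}
Let $g$ be an automorphism of finite order of a unitary holomorphic VOA, and let $h<2$ be a weight of $V(g)$. Then
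$$(2-h)\den(h)\le C_\vep\, d(g)^{4+\vep}.$$
\end{thm}

\begin{coro}\label{main2}
Let $V$ run through all unitary holomorphic VOAs and $g$ through all automorphisms of finite order with $d(g)=1$. For each $H<2$, only finitely many numbers $h\le H$ occur as weights of the modules $V(g)$.
\end{coro}

\begin{thm}\label{main3}
Let $V$ be a unitary holomorphic VOA with $V_1=0$, and let $g$ be an automorphism of order $n$. At most $C_\vep\, n^{3/4+\vep}$ generators of $\la g\ra$ are Fricke.
\end{thm}

\begin{coro}\label{main4}
Let $V$ be as in \refpp{main3}. If $g$ is Fricke and its graded trace has coefficients in a number field of degree $d$, then $|g|\le C_\vep\, d^{4+\vep}$. In particular, the orders of Fricke automorphisms with rational graded trace are bounded by an absolute constant.
\end{coro}

For prime order we can be explicit. Each Fricke power $g^a$ gives a vector $t_a\in V_2$, and the inner products of these vectors do not depend on $V$. Here $\bar a$ is the inverse of $a$ modulo $p$ and braces denote the fractional part.

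\begin{thm}\label{main5}
Let $V$ be as in \refpp{main3} and let $g$ have prime order $p\ge5$. Let $S$ be the set of integers $a$ with $0<a<p/2$ such that $g^a$ is Fricke.

(i) If $|S|>1$, there are vectors $t_a\in V_2$, $a\in S$, such that
$$\la t_a,t_{a'}\ra=\delta_{a,a'}+\tfrac12B(1-B),\qquad B=\Big\{\frac{a\bar a'+\bar a a'}{p}\Big\}.$$

(ii) At most $140\sqrt p$ powers of $g$ are Fricke.

(iii) If $g$ is Fricke and has rational graded trace, then $p<20000$.
\end{thm}

We do not recover Ogg's exact list. Whether a prime outside that list occurs in some central charge above 24 is left open, as is the analogue of \refpp{main1} for weights $h\ge 2$.

The proof runs as follows. Rationality of the trace forces the generators of $\la g\ra$ to have equal twisted weights. The braiding between their twisted modules is then given by the fractions $(a\bar a'+\bar aa')/D$, where $D=\den(h)$, and for large $D$ these fractions are pseudorandom. On the other hand, the braiding can be read from four point functions, which are inner products of vectors of bounded length. A Gram matrix with bounded diagonal cannot follow a large pseudorandom pattern.

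Some of the ingredients are known. The closed form of the four point functions of simple currents goes back to Zamolodchikov and Fateev \cite{zf}. Parafermion algebras appear at the nodes of McKay's diagram in Lam, Yamada and Yamauchi \cite{lyy}. Honda, Kaidi and Orii \cite{hko} and Volpato \cite{volpato} attach them to Fricke elements, and \refpp{fricke} is a form of that observation. The use of a maximum of the cubic form in Appendix A is due to Meyer and Neutsch \cite{mn}. The comparison with Kloosterman sums, and the bounds above, appear to be new.

\begin{center}
{\bf \large Notation and Terminology}

\vspace{0.3cm}
\begin{tabular}{|c|c|c|}
\hline
{\bf Notation} & {\bf Explanation} & {\bf In text}\\ \hline\hline
$A$, sector & the group of simple $V^g$-modules, a member of it & \refpp{sectors}\\ \hline
$b$, $Q$ & the bilinear and quadratic forms on $A$ & \refpp{sectors}\\ \hline
$e(t)$ & $\exp(2\pi i t)$ & \refpp{mixing}\\ \hline
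$F_{x,y}$ & four point function of the sectors $x,y$ & \refpp{tk}\\ \hline
$t_k(x)$ & a vector of weight $k$ attached to $x$ & \refpp{tk}\\ \hline
tame sector & $w(x)<2$ and $4w(x)-w(2x)<6$ & \refpp{tame}\\ \hline
$\tw(x)$, $w(x)$ & the twist and the lowest weight of $x$ & \refpp{sectors}\\ \hline
$\tau(D)$, $\varphi(D)$ & number of divisors, Euler's function & \refpp{proportion}\\ \hline
$\|E\|$ & operator norm of the matrix $E$ & \refpp{mixing}\\ \hline
\end{tabular}
\end{center}

\section{Preliminary observations}

A VOA is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. A \emph{unitary holomorphic VOA} is a strongly rational VOA which is unitary \cite{dl} and is its own only simple module. Hermitian forms are antilinear in the first variable.

We take automorphisms to preserve the Hermitian form. This loses nothing: the automorphism group is a linear algebraic group closed under adjoints, so every finite subgroup is conjugate to a group of unitary automorphisms.

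\begin{nota}\label{sectors}
Let $g$ have order $n$ and put $U:=V^g$. We use the following results.

(a) The VOA $U$ is unitary \cite{dl} and strongly rational \cite{cm}. Every simple module of a unitary strongly rational VOA is unitary \cite{oai}. (Without the preprint \cite{oai}, our theorems hold with the unitarity of the twisted modules for $\la g\ra$ as a hypothesis.)

(b) \cite[Sections 3 and 5]{ems} The simple $U$-modules $M_x$, $x\in A$, are simple currents. They form an abelian group $A$ of order $n^2$ under fusion. We call the elements of $A$ \emph{sectors}. There is a homomorphism $\tw:A\to\ZZ/n\ZZ$ such that $V(g^i)$ is the direct sum of the $M_x$ with $\tw(x)=i$. Let $w(x)\in\QQ$ be the lowest weight of $M_x$. Then $Q(x):=w(x)+\ZZ$ is a quadratic form on $A$, with bilinear form
$$b(x,y):=Q(x+y)-Q(x)-Q(y)\in\QQ/\ZZ .$$
It vanishes on the kernel of $\tw$, since those modules lie in $V$.

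(c) \cite{dlm} The image of $\tr_V g\,q^{L_0-c/24}$ under the modular inversion is a nonzero multiple of the character of $V(g)$.

By unitarity, $w(x)>0$ for $x\neq0$. The contragredient of $M_x$ is $M_{-x}$, so $w(-x)=w(x)$.
\end{nota}

\begin{lem}\label{galois}
Suppose that the graded trace of $g$ has coefficients in a field of degree $d$. Then $V(g^a)$ has the same set of weights as $V(g)$ for all $a$ in a subgroup of index at most $d$ in $(\ZZ/n\ZZ)^\times$.
\end{lem}
\pf
The Galois automorphism $e(1/n)\mapsto e(a/n)$ takes the graded trace of $g$ to that of $g^a$. The $a$ which fix this trace form a subgroup of index at most $d$. Now use \refpp{sectors}(c).
\eop

\begin{lem}\label{pairing}
Let $a,a'$ be integers prime to $nD$. Let $x,y$ be sectors of twists $a,a'$ with $Q(x)=Q(y)=r/D$. Then
$$b(x,y)=\frac{r(a\bar a'+\bar aa')}{D},$$
where the bar denotes the inverse modulo $D$.
\end{lem}
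\pf
The sector $a'x-ay$ has twist $0$, so $Q$ vanishes on it. Therefore $aa'\,b(x,y)=(a^2+a'^2)r/D$. The order of $b(x,y)$ divides $n^2$, and multiplication by $aa'$ is invertible on the elements of $\QQ/\ZZ$ of order dividing $n^2D$.
\eop

\section{Four point functions}

\begin{nota}\label{tk}
For each sector $x$, fix a unit vector $\s_x\in M_x$ of weight $w(x)$. For $u\in U_k$, let $o(u)=u_{(k-1)}$ be the zero mode. Define $t_k(x)\in U_k$ by
$$\la t_k(x),u\ra=\la\s_x,o(u)\s_x\ra\qquad(u\in U_k).$$
Thus $t_0(x)=\one$. For sectors $x,y$, put
$$F_{x,y}(z):=\sum_{k\ge0}\la t_k(y),t_k(x)\ra\, z^k .$$
\end{nota}

\begin{prop}\label{fourpoint}
(i) We have $F_{x,y}(z)=(1-z)^{w(y-x)-w(x)-w(y)}P_{x,y}(z)$, where $P_{x,y}$ is a polynomial with
$$\deg P_{x,y}\le 2w(x)+2w(y)-w(x+y)-w(y-x).$$

(ii) $P_{x,x}(1-z)=P_{x,x}(z)$.
\end{prop}
\pf
(i) Write $h=w(x)$, $h'=w(y)$, $\s=\s_x$ and $\s'=\s_y$. Let $\Y_x$ be the intertwining operator given by skew symmetry:
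$$\Y_x(v,z)u=e^{zL_{-1}}Y(u,-z)v\qquad(v\in M_x,\ u\in U).$$
Since $L_1\s=0$, for $u\in U_k$ we have
\begin{equation}\label{creation}
\la\s,\Y_x(\s,z)u\ra=(-z)^{-k}\la t_k(x),u\ra .
\end{equation}
Let $\bar\s\in M_{-x}$ be the functional $\la\s,\cdot\ra$. Let $\Y_x^\dagger$ be the adjoint of $\Y_x$, an intertwining operator from $M_{-x}\times M_x$ to $U$; see \cite{fhl,gui}. We normalize it so that
$$\la u,\Y_x^\dagger(\bar\s,z)v\ra=z^{-2h}\la\Y_x(\s,1/z)u,v\ra\qquad(z>0).$$
By \refpp{creation}, $\Y_x^\dagger(\bar\s,z)\s=z^{-2h}\sum_k(-z)^kt_k(x)$. Applying \refpp{creation} for $y$, we get
\begin{equation}\label{product}
\la\s',\Y_y(\s',1)\,\Y_x^\dagger(\bar\s,z)\s\ra=z^{-2h}F_{x,y}(z).
\end{equation}

We use Huang's theorem \cite{huang} on the convergence, associativity and commutativity of intertwining operators for a strongly rational VOA. It shows that \refpp{product} converges for $0<|z|<1$ and continues to a multivalued analytic function on $\CC\setminus\{0,1\}$. Near $z=1$, this function is an iterate in which $\bar\s$ is first fused with $\s'$. For $|z|>1$, it is a product in which $\s'$ is first fused with $\s$.

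All modules are simple currents, so the intermediate modules in these two expansions are $M_{y-x}$ and $M_{x+y}$. Therefore \refpp{product} is $(1-z)^{w(y-x)-h-h'}$ times a holomorphic function near $z=1$. For $|z|>1$, it is $z^{h'-h-w(x+y)}$ times a power series in $1/z$.

It follows that $P_{x,y}:=(1-z)^{h+h'-w(y-x)}F_{x,y}$ is holomorphic at $0$ and at $1$. Loops around these two points generate the fundamental group, so $P_{x,y}$ is entire. The expansion at infinity shows that it is a polynomial of the stated degree.

(ii) Now $y=x$, and the intermediate module near $z=1$ is $U$. The spaces of intertwining operators involved have dimension 1. So the iterate is a constant multiple of
$$\la\s,Y(\Y_x^\dagger(\bar\s,z-1)\s,1)\s\ra=(z-1)^{-2h}F_{x,x}(1-z).$$
Thus $z^{-2h}F_{x,x}(z)=\kappa(1-z)^{-2h}F_{x,x}(1-z)$ on $(0,1)$ for some constant $\kappa$. Since $F_{x,x}(1/2)>0$, we have $\kappa=1$. As $P_{x,x}=(1-z)^{2h}F_{x,x}$, this is (ii).
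\eop

\begin{de}\label{tame}
A sector $x$ is \emph{tame} if $w(x)<2$ and $4w(x)-w(2x)<6$. Every sector with $w(x)<3/2$ is tame.
\end{de}

\begin{lem}\label{bounded}
There is an absolute constant $C$ such that $\|t_k(x)\|\le C$ for all tame sectors $x$ and all $k\le9$.
\end{lem}
\pf
Put $h=w(x)$ and $P=P_{x,x}$, so that
$$\sum_k\|t_k(x)\|^2z^k=(1-z)^{-2h}P(z).$$
By \refpp{lowweight}, the norms of $t_1(x)$ and $t_2(x)$ are bounded. Hence $P,P',P''$ are bounded at $z=0$. By \refpp{fourpoint}(ii), they are bounded at $z=1$. Since $x$ is tame, $\deg P\le5$, so $P$ is a fixed linear function of these six values. Therefore the coefficients of $P$ are bounded, and so are the first ten coefficients of $(1-z)^{-2h}P$.
\eop

\section{Denominators of twisted weights}

The next result says that the braiding of a large family of tame sectors cannot be pseudorandom.

\begin{prop}\label{mixing}
Let $x_1,\dots,x_s$ be tame sectors, with repetitions allowed. Let $E_m$ be the $s\times s$ matrix with entries $e(m\,b(x_i,x_j))$. Then
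$$s\le C\sum_{m\ge1}m^{-2}\|E_m\|,$$
where $C$ is an absolute constant.
\end{prop}
\pf
Let $x,y$ be tame, and let $\a\in[4,5)$ represent $b(x,y)$. The number $\a+w(y-x)-w(x)-w(y)$ is positive. It is an integer, because $Q(y-x)-Q(x)-Q(y)=-b(x,y)$. By \refpp{fourpoint}(i), $(1-z)^\a F_{x,y}(z)$ is a polynomial of degree at most $\a+w(x)+w(y)<9$. Its coefficient of $z^9$ is zero, so
\begin{equation}\label{relation}
\sum_{k=0}^9(-1)^k\binom{\a}{9-k}\la t_k(y),t_k(x)\ra=0 .
\end{equation}

The ten polynomials $\binom{\a}{j}$, $0\le j\le9$, are linearly independent. So we may fix a smooth function $\vartheta$, with compact support in $(4,5)$, such that
$$\int\vartheta(\a)\binom{\a}{j}\,d\a=\delta_{j,9}\qquad(0\le j\le9).$$
Define smooth functions on $\RR/\ZZ$ by
$$G_k(\a+\ZZ):=(-1)^k\vartheta(\a)\binom{\a}{9-k}\qquad(4\le\a<5).$$
Their Fourier coefficients satisfy $\hat G_k(0)=\delta_{k,0}$ and $\hat G_k(m)=O(m^{-2})$.

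Multiply \refpp{relation} by $\vartheta(\a)$, sum over all pairs $(x,y)=(x_i,x_j)$, and expand each $G_k$ in its Fourier series. Since $t_0=\one$, the result is
$$0=s^2+\sum_{k=0}^9\sum_{m\ne0}\hat G_k(m)\sum_{i,j}e(m\,b(x_i,x_j))\,\la t_k(x_j),t_k(x_i)\ra .$$
By expanding the $t_k(x_i)$ in an orthonormal basis of $U_k$, we see that the innermost sum has absolute value at most $\|E_m\|\sum_i\|t_k(x_i)\|^2$. By \refpp{bounded}, this is $O(s\|E_m\|)$. Finally, $\|E_{-m}\|=\|E_m\|$.
\eop

\begin{prop}\label{proportion}
Let $r$ be prime to $D$. Let $\rho$ be the proportion of those $a\in(\ZZ/n\ZZ)^\times$ for which there is a tame sector $x$ with $\tw(x)=a$ and $Q(x)=r/D$. Then $\rho\le C_\vep D^{-1/4+\vep}$.
\end{prop}
\pf
The units modulo $nD$ which reduce to such an $a$ have proportion $\rho$. So their image $\Sigma$ in $(\ZZ/D\ZZ)^\times$ has at least $\rho\,\varphi(D)$ elements. For each element of $\Sigma$, choose one of these units above it, and a tame sector as in the statement.

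We apply \refpp{mixing} to these sectors. By \refpp{pairing}, $E_m$ is a submatrix of the matrix in \refpp{kloosterman}, so $\|E_m\|\le\tau(D)m^{1/4}D^{3/4}$. Thus
$$\rho\,\varphi(D)\le|\Sigma|\le C\,\tau(D)D^{3/4}$$
for an absolute constant $C$. The result follows from the standard estimates $\tau(D)=O(D^\vep)$ and $D/\varphi(D)=O(D^\vep)$.
\eop

\noindent{\bf Proof of Theorem \ref{main1}.}
Fix $d$. By \refpp{proportion}, there is a number $D_0=C_\vep d^{4+\vep}$ such that $\rho\ge1/d$ implies $D\le D_0$. We show that
$$(2-h)\den(h)\le2D_0$$
whenever $d(g)\le d$ and $h<2$ is a weight of $V(g)$. We use induction on the least integer $k$ with $4^k(2-h)>2$. Note that $k\geq1$, since weights are nonnegative.

We may assume that $h$ is the least weight of $V(g)$ in $h+\ZZ$. By \refpp{galois}, for a proportion at least $1/d$ of the units $a$ modulo $n$, there is a sector $x_a$ of twist $a$ with $w(x_a)=h$. If all these sectors are tame, then $\den(h)\le D_0$ and we are done.

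Otherwise, $h':=w(2x_a)\le4h-6$ for some $a$. The number $h'$ is a weight of $V(g^{2a})$, and $d(g^{2a})\le d$. Also $2-h'\ge4(2-h)$, so the induction hypothesis applies to $h'$. Since $h'\equiv4h\pmod\ZZ$, we have $\den(h)\le4\den(h')$. Therefore
$$(2-h)\den(h)\le(2-h')\den(h')\le2D_0 .$$
\eop

Corollary \ref{main2} follows at once.

\section{Fricke automorphisms}

In this section, $V_1=0$. Hence $U_1=0$ and $t_1(x)=0$ for every sector $x$.

\begin{lem}\label{fricke}
Let $x\ne0$ be a sector with $w(x)<1$. Then $w(x)=1-1/N$ for an integer $N\geq 2$, and $Nx=0$.
\end{lem}
\pf
Write $w(x)=1-r$, with $0<r<1$. Choose $m>0$ so that $mx=0$ and $mr\in\ZZ$. Let $\a$ be a vector of norm $2r$ and put $L:=\ZZ m\a$. Then $L$ is even and $\a\in L^*$. The simple current $M_x\otimes V_{L+\a}$ for $U\otimes V_L$ has integral weights, and so do its powers. By \cite[Section 4]{ems}, the sum of these powers is a strongly rational VOA
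$$W=\bigoplus_{k\in\ZZ}M_{kx}\otimes\pi_{k\a},$$
where $\pi_{k\a}$ is the Heisenberg module of lowest weight $k^2r$.

The Lie algebra $W_1$ is reductive \cite{dm1}. The element $H:=\a(-1)\one$ acts on the $k$-th summand as $2rk$. Since $U_1=0$, its centralizer in $W_1$ is $\CC H$. The summand $k=1$ has vectors of weight one. Therefore $W_1\cong\mathfrak{sl}_2$, with coroot $H/r$ of norm $2/r$. So the level is $N:=1/r$. By \cite{dm2}, $N$ is a positive integer.

Let $X\in W_1$ be a root vector in the summand $k=1$. At level $N$, the vector $X_{(-1)}^N\one$ is nonzero. It has weight $N$ and lies in $M_{Nx}\otimes\pi_{N\a}$. The lowest weight of $\pi_{N\a}$ is already $N$, so $w(Nx)=0$ and $Nx=0$.
\eop

\noindent{\bf Proof of Theorem \ref{main3}.}
Suppose that $g^a$ is a Fricke generator. By \refpp{fricke}, there is a sector $x$ of twist $a$ with $w(x)=1-1/N$ and $Nx=0$. This sector is tame. Its twist has order $n$, so $n$ divides $N$. Also $N$ divides $2n^2$, because $2Q(x)=b(x,x)$.

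Thus there are at most $\tau(2n^2)=O(n^\vep)$ possibilities for $N$. By \refpp{proportion}, each one accounts for a proportion at most $C_\vep n^{-1/4+\vep}$ of the generators. (We may assume that $\vep<1/4$.)
\eop

\noindent{\bf Proof of Corollary \ref{main4}.}
By \refpp{galois}, at least $\varphi(n)/d$ generators of $\la g\ra$ are Fricke. Now use \refpp{main3}.
\eop

\noindent{\bf Proof of Theorem \ref{main5}.}
Since $w(-x)=w(x)$, the number of Fricke powers of $g$ is $2|S|$. So (ii) is trivial unless $|S|>1$. Assume that $|S|>1$. For $a\in S$, let $x_a$ be a sector of twist $a$ and weight less than 1.

\medskip

(i) The group $A$ has odd order $p^2$. If it were cyclic, each $x_a$ would generate it, and $Q(x_a)=-1/p^2$ by \refpp{fricke}. But the equation $Q(kx_a)=-1/p^2$ forces $k\equiv\pm1\pmod{p^2}$, and this gives $|S|=1$. So $A$ is elementary abelian and $Q$ has values in $\frac1p\ZZ/\ZZ$. By \refpp{fricke}, every nonzero sector has weight at least $h:=1-1/p$, and $w(x_a)=h$ for $a\in S$. Put $t_a:=t_2(x_a)$.

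Let $x=x_a$. Then $\deg P_{x,x}\le4h-w(2x)\le3h<3$. The linear term of $F_{x,x}=(1-z)^{-2h}P_{x,x}$ is zero, so \refpp{fourpoint}(ii) gives $P_{x,x}=1-2hz(1-z)$. The coefficient of $z^2$ in $F_{x,x}$ is then
$$\|t_a\|^2=h(3-2h)=1+\frac1p-\frac2{p^2}.$$
This is the stated value, since $B=2/p$ on the diagonal.

Next let $y=x_{a'}$, where $a'\ne a$. Let $\beta\in[0,1)$ represent $b(x,y)$, so that $\beta\le1-1/p$. The sectors $x+y$ and $y-x$ are nonzero, and their weights are congruent to $2h+\beta$ and $2h-\beta$ modulo $\ZZ$. Both weights are at least $h$, while $2h+\beta-2$ and $2h-\beta-1$ are less than $h$. Therefore
$$w(x+y)\ge2h+\beta-1,\qquad w(y-x)\ge2h-\beta .$$
By \refpp{fourpoint}(i), $(1-z)^\beta F_{x,y}$ is a polynomial of degree at most $\beta+2h-w(x+y)\le1$. The linear term of $F_{x,y}$ is zero, so
$$F_{x,y}(z)=(1-z)^{-\beta}(1-\beta z)=1+\tfrac12\beta(1-\beta)z^2+\cdots .$$
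By \refpp{pairing}, $\beta\equiv-B\pmod\ZZ$, whence $\beta(1-\beta)=B(1-B)$.

\medskip

(ii) We may assume that $p>140^2$. Put $s=|S|$, and let $B_2(t)=t^2-t+\frac16$ on $[0,1)$, extended periodically. Then
$$B_2(t)=\sum_{m\ne0}\frac{e(mt)}{2\pi^2m^2}.$$
Let $Y$ be the $s\times s$ matrix with entries $\frac12B_2((a\bar a'+\bar aa')/p)$, and let $J$ be the all-ones matrix. By (i), the Gram matrix of the $t_a$ is
$$G=I+\tfrac1{12}J-Y .$$

Apply \refpp{weil} to $B_2$. It gives $Y=J/(12p^2)+Y_0$, where $\|Y_0\|\le M:=\sqrt p/12$. So $MI+Y$ is positive semidefinite, and
$$\tr(JY)\le\frac{s^2}{12p^2}+Ms .$$
Next apply \refpp{weil} to $B_2^2$, which has mean $\frac1{180}$ and value $\frac1{36}$ at $0$. It gives
$$\tr Y^2\ge\frac14\Big(\frac{s^2}{180}-\frac{s\sqrt p}{45}\Big).$$
Also $\tr G\le s(1+1/p)$ and $\tr Y\le s/12$.

The product of two positive semidefinite matrices has nonnegative trace. Hence
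$$0\le\tr\big(G(MI+Y)\big)=M\tr G+\tr Y+\tfrac1{12}\tr(JY)-\tr Y^2 .$$
Insert the four estimates and multiply by $720/s$. We get
$$s\le69\sqrt p+60+\frac{60}{\sqrt p}+\frac{5s}{p^2}<70\sqrt p .$$

\medskip

(iii) By \refpp{galois}, all $p-1$ nonidentity powers of $g$ are Fricke. So $p-1\le140\sqrt p$, and $p<20000$.
\eop

\section{A suggestion of the number 24}

The Gram matrix in \refpp{main5} also bounds the central charge from below.

\begin{coro}\label{charge}
Let $V$ be as in \refpp{main3}. Let $g$ have prime order $p\ge5$, and suppose that all its nonidentity powers are Fricke. Put $\beta_a:=\{(a+\bar a)/p\}$ and
$$\lambda_p:=1+\frac14\sum_{a=1}^{p-1}\beta_a(1-\beta_a).$$
Then $c\ge c_p:=(p-1)^3/(p^2\lambda_p)$.
\end{coro}
\pf
Every row of the Gram matrix has sum $\lambda_p$. So $t:=\sum_{a\in S}t_a$ has $\|t\|^2=\frac12(p-1)\lambda_p$. For the conformal vector $\omega$ we have $\la t_a,\omega\ra=1-1/p$ and $\|\omega\|^2=c/2$. Apply the Cauchy--Schwarz inequality to $t$ and $\omega$.
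\eop

\begin{rem}
Take $p=5$. The two vectors $t_1,t_2$ are orthogonal, since $2+\bar2\equiv0\pmod5$, and $c_5=16/7$. This is twice the central charge of the parafermion algebra of level 5. It agrees with the two parafermion algebras that \cite{lyy} attaches to the two $A_4$ components at the $5A$-node. Here the value is obtained with no reference to $E_8$ or to the Leech lattice. For $p=7$ we get $c_7=18/5$.

By \refpp{weil}, $\lambda_p=p/24+O(\sqrt p)$. So the numbers $c_p$ tend to 24, although no central charge was assumed. It is natural to ask whether further positivity conditions would reduce the bound in \refpp{main5}(iii) to Ogg's list.
\end{rem}

\begin{ex}
The dependence on $d(g)$ in \refpp{main1} is necessary. Let $V$ be the $E_8$ lattice VOA, $\a$ a root, $m\geq3$ and $g=\exp(2\pi i\,\a(0)/m)$. Then $V(g)$ has lowest weight $1/m^2$, and $d(g)\le\varphi(m)$. So the exponent $4+\vep$ cannot be replaced by a number less than 2.
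\end{ex}

\begin{rem}
The restriction $h<2$ is needed only for \refpp{bounded}. A bound for $\|t_k(x)\|$ in terms of $k$ and $w(x)$ alone would, by the same proof, bound the denominators of all twisted weights in any given interval in terms of $d(g)$. We do not know such a bound.
\end{rem}

\bigskip

\centerline{\Large \bf Appendices}

\appendix

\section{Some general results about unitary VOAs}

Let $U$ be a unitary VOA of CFT type. For $u\in U_k$, write $u_j=u_{(j+k-1)}$. Let $H_k$ be the real space of quasi-primary $u\in U_k$ such that $u_j$ is adjoint to $u_{-j}$ for all $j$. The Hermitian form is real on $H_k$, and the space of quasi-primary vectors of weight $k$ is $\CC\otimes H_k$. Every vector of $U_1$ is quasi-primary.

For $u\in H_2$, skew symmetry gives $u_{(2)}u=0$ and $u_{(0)}u=\frac12L_{-1}(u_{(1)}u)$. It follows that $u_{(1)}u\in H_2$ and, by the commutator formula, that
\begin{equation}\label{commutator}
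[u_1,u_{-1}]=o(u_{(1)}u).
\end{equation}

\begin{lem}\label{cubic}
For $u\in H_2$ we have $\la u,u_{(1)}u\ra\le4\|u\|^3$.
\end{lem}
\pf
The trilinear form $\la u'',u_{(1)}u'\ra$ on $H_2$ is symmetric. Indeed, $u_{(1)}$ is self-adjoint, and $u_{(1)}u'-u'_{(1)}u$ lies in $L_{-1}U$, which is orthogonal to $H_2$.

Let $u$ maximize the cubic form on the unit sphere, with value $\lambda$. We may assume that $\lambda>0$. Then $u_{(1)}u=\lambda u$. So the modes of $2u/\lambda$ give a unitary representation of the Virasoro algebra of central charge $8/\lambda^2$, with $\one$ as a lowest weight vector. By \cite{fqs}, $8/\lambda^2\ge1/2$. Thus $\lambda\le4$.
\eop

\begin{lem}\label{lowweight}
Let $\s$ be a unit vector of lowest weight $h$ in a unitary $U$-module. Put $\ell(u)=\la\s,o(u)\s\ra$, and let $t_k\in U_k$ represent $\ell$ on $U_k$, as in \refpp{tk}. Then $\|t_1\|^2\le2h$ and $\|t_2\|^2\le4h^2+h$.
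\end{lem}
\pf
The functional $\ell$ is real on each $H_k$, so $t_1\in H_1$. Since $o(L_{-1}u)=-o(u)$ for $u\in U_1$, we have $t_2=q-\frac12L_{-1}t_1$ with $q\in H_2$. Hence $\|t_2\|^2=\|q\|^2+\frac12\|t_1\|^2$.

Let $u\in H_k$. Then $[L_1,u_{-1}]=k\,o(u)$, and both $L_1$ and $u_1$ kill $\s$. So $\la L_{-1}\s,u_{-1}\s\ra=k\,\ell(u)$. As $\|L_{-1}\s\|^2=2h$, the Cauchy--Schwarz inequality gives
$$k^2\ell(u)^2\le2h\,\la\s,[u_1,u_{-1}]\s\ra .$$
For $u=t_1$, the commutator is the scalar $\|t_1\|^2$, and $\ell(t_1)=\|t_1\|^2$. Thus $\|t_1\|^2\le2h$. For $u=q$, by \refpp{commutator} and \refpp{cubic},
$$4\|q\|^4\le2h\,\la q,q_{(1)}q\ra\le8h\|q\|^3 .$$
Thus $\|q\|\le2h$.
\eop

\section{Matrices of Kloosterman fractions}

\begin{lem}\label{kloosterman}
Let $r$ be prime to $D$ and let $m\ge1$. The matrix
$$E=\Big(e\big(mr(a\bar a'+\bar aa')/D\big)\Big)_{a,a'\in(\ZZ/D\ZZ)^\times}$$
satisfies $\|E\|\le\tau(D)\,m^{1/4}D^{3/4}$.
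\end{lem}
\pf
The $(a,a'')$ entry of $EE^*$ is the Kloosterman sum modulo $D$ with parameters $mr(a-a'')$ and $mr(\bar a-\bar a'')$. By the bound of Weil and Estermann \cite[Corollary 11.12]{ik}, its absolute value is at most
$$\tau(D)\,D^{1/2}\,m^{1/2}\gcd(a-a'',D)^{1/2}.$$
Now $\sum_{k\bmod D}\gcd(k,D)^{1/2}\le\tau(D)D$. So each row of the Hermitian matrix $EE^*$ has absolute sum at most $\tau(D)^2m^{1/2}D^{3/2}$, and this bounds $\|E\|^2$.
\eop

\begin{lem}\label{weil}
Let $p$ be an odd prime. Let $f$ be an even function on $\RR/\ZZ$ which is the sum of its Fourier series, with nonnegative coefficients $\hat f(m)$. Put $f_p:=\sum_{p\mid m}\hat f(m)$. For any set $S$ of integers between $0$ and $p/2$, the matrix
$$\Big(f\big((a\bar a'+\bar aa')/p\big)-f_p\Big)_{a,a'\in S}$$
has norm at most $\sqrt p\,(f(0)-f_p)$.
\end{lem}
\pf
It is enough to take $S$ to be all of $\{1,\dots,(p-1)/2\}$. The matrix is then a convolution operator on the group $\FF_p^\times/\{\pm1\}$. Its eigenvalues are
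$$\frac12\sum_{p\nmid m}\hat f(m)\sum_{a\in\FF_p^\times}\chi(a)\,e\big(m(a+\bar a)/p\big),$$
where $\chi$ runs through the even characters. By Weil \cite{weil}, each inner sum has absolute value at most $2\sqrt p$.
\eop

\end{document}
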